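# When Are Permutation Tests for Infection Graphs Valid?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the permutation test of Khim and Loh, which uses one snapshot of an epidemic to decide between two graphs on $n$ vertices. They proved that the test is valid if the automorphism groups of the graphs satisfy $\Pi_1\Pi_0=S_n$, and conjectured that this condition is necessary. We replace it by a necessary and sufficient condition: the orbits of the two groups on infection vectors must be independent. We disprove the conjecture in both of their infection models and then prove a corrected form. If validity is required for every invariant null law, then $\Pi_1\Pi_0=S_n$ is necessary once the numbers of infected and uninfected vertices exceed an absolute constant. It is also necessary whenever each of the three observed statuses occurs twice. We list all valid pairs of graphs in these regimes. Finally, we prove a converse in the stochastic spreading model itself, for sparse connected null graphs.

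## 1 Introduction

An epidemic leaves a trace of the network on which it spread, because nearby vertices tend to be infected together. Milling et al. [14] asked when a single snapshot can distinguish two candidate networks $\mathcal G_0$ and $\mathcal G_1$. Khim and Loh [9] gave a finite-sample test that needs no knowledge of the spreading rate. It compares a statistic of the observed infection with its values under random relabelings of the vertices.

Write $\Pi_i=\operatorname{Aut}(\mathcal G_i)$. The main result of [9] (Theorems 1 and 2) states that the test controls the Type I error if the null law is $\Pi_0$-invariant, the statistic is $\Pi_1$-invariant, and $\Pi_1\Pi_0=S_n$. Khim and Loh proved a converse when $\mathcal G_0$ is a star and conjectured one for all graphs [9, Appendix B.1]. They also asked for a more general theorem and for a condition that is easier to verify. We know of no later progress on these questions.

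Suppose $k$ vertices are observed to be infected and $c$ are censored. Our contributions are as follows.

1. We give an exact criterion for validity (Theorem 1).
2. We disprove the conjecture in both models of [9], for every value of the spreading rate. There are counterexamples whenever $k+c\ge2$ and $n\ge 2(k+c)+3$. On five and six vertices there are counterexamples that work for all $k$ and $c$ at once (Section 4).
3. We prove that the hypothesis $\Pi_1\Pi_0=S_n$ cannot be weakened in the generality in which [9] states its theorem, outside a bounded range of parameters. The valid pairs of graphs then form a short explicit list (Theorem 2).
4. We prove a converse within the stochastic spreading model, for connected null graphs of maximum degree at most $n^{0.47}$ and every alternative other than a star or its complement (Theorem 3).

Classical theory guarantees validity when one randomizes over a group that preserves the null law [11, Chapter 15]. Dutz and Zhang [5] characterize the null hypotheses that admit such a group. Here $S_n$ need not preserve the null law, and validity comes from restricting the statistic.

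In the language of Martin and Sagan [13], our criterion says that the set $\Pi_1\Pi_0$ is $\lambda$-transitive for one partition $\lambda$. Factorizations of $S_n$ are classified [12], and the list of graphs with $\Pi_1\Pi_0=S_n$ can be deduced from that work. What is new in Theorem 2 is that $\lambda$-transitivity alone forces a factorization. The proofs borrow the use of large primes from Beaumont and Peterson [2], a second-moment idea related to results on block-transitive designs [3], and Erdős's bound on prime powers in binomial coefficients [6].

Section 2 describes the models and the test. Section 3 states the main results, Section 4 gives the counterexamples, and Section 5 lists what remains open. Proofs are in the Appendices.

## 2 Problem setup

### 2.1 Infection notation

Both graphs are simple and have vertex set $V=\{1,\dots,n\}$. Let $\mathbb I_{k,c}$ be the set of vectors $J\in\{0,1,\star\}^V$ whose infected set $J^1$ has size $k$ and whose censored set $J^\star$ has size $c$. The group $S_n$ acts transitively on $\mathbb I_{k,c}$. We write $\lambda_1\ge\lambda_2\ge\lambda_3$ for the numbers $k$, $c$, $n-k-c$ in decreasing order. Without censoring, $\lambda_2=\min(k,n-k)$.

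A graph is *trivial* if it is empty or complete. It is of *star type* if $n\geq3$ and it is a star or the complement of a star.

### 2.2 Infection models

For $A\subseteq V$, let $e(A)$ and $\operatorname{cut}(A)$ count the edges of $\mathcal G_0$ inside $A$ and leaving $A$. Let $d(v,A)$ count the neighbors of $v$ in $A$. Each model of [9] has a parameter $\beta\ge0$ and defines a law $\mu$ on the subsets of each given size.

In the *stochastic spreading model*, vertices are infected one at a time. If the infected set is $A$, the next vertex is $v\notin A$ with probability
$$\frac{1+\beta\, d(v,A)}{n-|A|+\beta\operatorname{cut}(A)}. \tag{1}$$
Then $\mu(A)$ is the probability that the first $|A|$ infected vertices form $A$. In the *conditional Ising model*, $\mu(A)$ is proportional to $e^{\beta e(A)}$ among sets of size $|A|$.

With uniform censoring as in [9, Section 2.2], the observation $\mathcal I\in\mathbb I_{k,c}$ has law
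$$\mathbb P(\mathcal I=J)=\binom{n+1}{c}^{-1}\sum_{J^1\subseteq A\subseteq J^1\cup J^\star}\mu(A). \tag{2}$$
The normalizing constant comes from $\sum_{i=0}^c\binom{k+i}{k}\binom{n-k-i}{c-i}=\binom{n+1}{c}$. In both models this law is $\Pi_0$-invariant.

### 2.3 Invariant statistics and the test

Let $\mathbb U$ be the uniform law on $\mathbb I_{k,c}$. If $\pi$ is uniform on $S_n$, then $\pi J\sim\mathbb U$ for every $J$. Hence the exact permutation test of [9], with statistic $S$ and level $\alpha$, rejects when
$$S(\mathcal I)>t_\alpha,\qquad t_\alpha=\max\{t:\mathbb U(S\ge t)>\alpha\}.$$

We call the test *valid* for a law $\mathbb P$ if it rejects with probability at most $\alpha$, for every $\Pi_1$-invariant $S$ and every $\alpha\in(0,1)$. It is *universally valid* at $(k,c)$ if it is valid for every $\Pi_0$-invariant law on $\mathbb I_{k,c}$.

**Lemma 1.** *For any law $\mathbb P$ of $\mathcal I$, the following are equivalent:*

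- *(a) the test is valid;*
- *(b) $S(\mathcal I)\overset d=S(\pi\mathcal I)$ for every $\Pi_1$-invariant $S$, where $\pi$ is uniform on $S_n$;*
- *(c) $\mathbb P(O)=\mathbb U(O)$ for every $\Pi_1$-orbit $O$.*

In these terms, the main theorem of [9] says that $\Pi_1\Pi_0=S_n$ implies universal validity. The conjecture says that if $\Pi_1\Pi_0\ne S_n$, then (b) fails under the null model.

## 3 Main theoretical results

Let $S_n$ act transitively on a finite set $X$. We say that the two groups are *independent on $X$* if
$$|O_0\cap O_1|\,|X|=|O_0|\,|O_1| \tag{3}$$
for every $\Pi_0$-orbit $O_0$ and every $\Pi_1$-orbit $O_1$ in $X$. This condition is symmetric in the two graphs.

**Theorem 1.** *For all graphs and all $k,c$, the following are equivalent:*

- *(a) the test is universally valid at $(k,c)$;*
- *(b) the groups are independent on $\mathbb I_{k,c}$;*
- *(c) for every $J$ and every $\Pi_1$-invariant $S$, the law of $S(\pi J)$ is the same whether $\pi$ is uniform on $S_n$ or on $\Pi_0$.*

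**Remark 1.** The classical test that randomizes only over $\Pi_0$ is valid for every pair of graphs. By (c), the test of [9] is universally valid exactly when its reference distribution coincides with the classical one.

Theorem 1 is elementary. The harder question is which graphs satisfy it. Section 4 shows that independence is strictly weaker than $\Pi_1\Pi_0=S_n$. Our central result shows that the difference is confined to small parameters.

**Theorem 2.** *There is an absolute constant $k_0$ with the following property. Suppose that at least one of these conditions holds:*

- *(i) $\lambda_3\ge2$;*
- *(ii) $\lambda_2\ge k_0$;*
- *(iii) there is a prime $p$ with $n-\lambda_2<p\le n-2$.*

*Then the following are equivalent:*

- *(a) the test is universally valid at $(k,c)$;*
- *(b) $\Pi_1\Pi_0=S_n$;*
- *(c) one graph is trivial, or one is of star type and the other is vertex-transitive.*

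Thus the examples given in [9] are, up to complementation, the only ones. Case (ii) uses the classification of finite simple groups, while cases (i) and (iii) are elementary. Proposition 3 below shows that $k_0\ge4$.

If the number of infections is not fixed in advance, the classification is complete for every $n$.

**Corollary 1.** *Let $c=0$. The test is universally valid for every $k$ if and only if either Theorem 2(c) holds, or $\{\Pi_0,\Pi_1\}$ is, after relabeling, one of the two pairs in Proposition 1. In particular, for $n\ge7$ this happens if and only if $\Pi_1\Pi_0=S_n$.*

Theorem 2 ranges over all invariant laws. Our last theorem concerns only the spreading model.

**Theorem 3.** *Consider the stochastic spreading model on a connected graph $\mathcal G_0$ of maximum degree $\Delta$. Let $p\le n-2$ be a prime with $(n-p)\Delta<p$.*

- *(a) Suppose $p\nmid|\Pi_1|$. If $n-p<k<p$ and $c\le n-p+1$, then the test is valid for at most finitely many $\beta$.*
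- *(b) Suppose $\mathcal G_1$ is neither trivial nor of star type. Then for some $k$ with $2\le k\le n-p+1$, and $c=0$, the test is valid for at most finitely many $\beta$.*

**Remark 2.** For large $x$, the interval $[x-x^{0.525},x]$ contains a prime [1]. So for large $n$ we may choose $p$ with $n^{0.525}\le n-p\le2n^{0.525}$, and the theorem applies whenever $\Delta\le n^{0.47}$. Part (a) then covers all $n^{0.53}\le k\le n-n^{0.53}$ and $c\le\sqrt n$.

The hypothesis of (a) holds for every connected $\mathcal G_1$ of maximum degree less than $p$. Indeed, an automorphism of order $p$ would be a $p$-cycle, and some vertex outside its support would be adjacent to the whole support.

## 4 Examples

We now give three kinds of counterexample to the conjecture. A *wheel* is a cycle, called the rim, together with a hub adjacent to every rim vertex.

**Proposition 1.** *Consider the following pairs of graphs.*

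- *(a) On $\mathbb Z_5$: the cycle $0,1,2,3,4$, and the wheel with hub $0$ and rim $1,2,4,3$.*
- *(b) On $\mathbb Z_5\cup\{\infty\}$: the matching with edges $\{\infty,0\},\{1,4\},\{2,3\}$, and the wheel with hub $\infty$ and rim $0,1,2,3,4$.*

*In each case $\Pi_1\Pi_0\ne S_n$, but the groups are independent on $j$-sets for every $j$. With either graph as the null, the test is valid in both models for all $k$, $c$ and $\beta$.*

The next result extends the guarantee of [9] for a star alternative to null graphs that may have no symmetry at all.

**Proposition 2.** *Let $\mathcal G_0$ be a regular graph of girth greater than $k+c$, or the complement of such a graph. Let $\mathcal G_1$ be of star type. Then the test is valid in both models for every $\beta$.*

If $k+c\ge2$ and $n\ge2(k+c)+3$, take $\mathcal G_0$ to be two disjoint cycles whose lengths are $\lfloor(n-1)/2\rfloor$ and $n-\lfloor(n-1)/2\rfloor$. This graph is not vertex-transitive, so $\Pi_1\Pi_0\neq S_n$. Its complement gives a connected counterexample.

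Finally, universal validity itself can hold without a factorization for infinitely many $n$.

**Proposition 3.** *Let $q\ge7$ be a prime with $q\equiv3\pmod4$, and let $Q$ be the set of nonzero squares modulo $q$. On $\mathbb Z_q\cup\{\infty\}$, let $\mathcal G_0$ consist of two disjoint cliques, on $Q\cup\{\infty\}$ and on its complement. Let $\mathcal G_1$ be the wheel with hub $\infty$ and rim $0,1,\dots,q-1$. Then $\Pi_1\Pi_0\ne S_n$, but the test is universally valid for $c=0$ and $k\le3$.*

## 5 Discussion

The conjecture of [9] is false as stated, and it becomes true once validity is required for all invariant laws and the parameters are not too small. Two questions remain.

First, we have not determined the least admissible $k_0$. The pairs of graphs are not classified when $\lambda_3\le1$, $\lambda_2<k_0$, and (iii) fails.

Second, one may ask whether, for large $n$, validity in one specific model for all $k$ and $\beta$ forces $\Pi_1\Pi_0=S_n$. Theorem 3 proves this in the spreading model for sparse connected null graphs, unless the alternative is of star type. We do not settle it for the remaining pairs or for the Ising model.

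## A Proofs of main theorems

### A.1 Proofs of Lemma 1 and Theorem 1

*Proof of Lemma 1.* Since $\pi\mathcal I\sim\mathbb U$ and invariant statistics are constant on orbits, (c) implies (b). Since $\mathbb U(S>t_\alpha)\le\alpha$, (b) implies (a).

If (c) fails, some orbit $O$ has $\mathbb P(O)>\mathbb U(O)$. Take $S=\mathbf 1_O$ and $\alpha=\mathbb U(O)$. Then $t_\alpha=0$, and the test rejects with probability $\mathbb P(O)>\alpha$. ∎

*Proof of Theorem 1.* The $\Pi_0$-invariant laws are the mixtures of the uniform laws on $\Pi_0$-orbits. For the uniform law on $O_0$, Lemma 1(c) is equation (3). This gives (a)⇔(b). If $\pi$ is uniform on $\Pi_0$, then $\pi J$ is uniform on the $\Pi_0$-orbit of $J$, which gives (b)⇔(c). ∎

### A.2 Consequences of independence

Let $\pi_0,\pi_1$ be independent and uniform on $\Pi_0,\Pi_1$, and put $\tau=\pi_1\pi_0$. For $x\in O_0$ and $y\in O_1$,
$$\mathbb P(\tau x=y)=\frac{|O_0\cap O_1|}{|O_0|\,|O_1|}.$$
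So independence on $X$ means that $\tau x$ is uniform on $X$ for every $x$. By symmetry, $\tau^{-1}x$ is then uniform too. Independence also implies
$$|X|\ \text{ divides }\ |O_0|\,|O_1|\quad\text{for all orbits }O_0,O_1. \tag{4}$$

We use the Gottlieb–Kantor theorem [7, 8]: if $i\le j\le N-i$, the *inclusion map* is injective. This map sends a real function $f$ on the $i$-subsets of an $N$-set to the function $A\mapsto\sum_{B\subseteq A}f(B)$ on $j$-subsets. In particular, a graph is trivial if all its $j$-sets span the same number of edges, for some $2\le j\le n-2$.

The next lemma is a case of the dominance theorem of [13]. We include a proof.

**Lemma 2.** *Independence on $\mathbb I_{k,c}$ implies independence on $j$-sets for all $j\le\lambda_2$. If $\lambda_3\ge2$, it also implies independence on $\mathbb I_{k',c'}$ for all $k',c'\le2$.*

*Proof.* Let $P_i$ be the operator that averages functions over $\Pi_i$. Independence on $X$ says that $P_0P_1f$ is constant for every $f\in\mathbb R^X$.

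Suppose $L:\mathbb R^X\to\mathbb R^Y$ is linear, injective and $S_n$-equivariant, and that independence holds on $Y$. Then $LP_0P_1f=P_0P_1Lf$ is $S_n$-invariant. By injectivity so is $P_0P_1f$, which is therefore constant. Thus independence passes from $Y$ to $X$.

For the first claim, compose the inclusion map from $j$-sets to $\lambda_2$-sets with the pullback along the map that records where a status occurring $\lambda_2$ times is located.

For the second, apply two inclusion maps. First enlarge the infected set from size $k'$ to $k$, among the $n-c'$ uncensored vertices. Then enlarge the censored set from size $c'$ to $c$, among the $n-k$ remaining vertices. Both maps are injective because $k,c,n-k-c\ge2$. ∎

**Lemma 3.** *Suppose the groups are independent on $j$-sets for all $j\le m$, where $1\le m\le n/2$.*

- *(a) If one graph is of star type, the other is vertex-transitive.*
- *(b) If one group preserves a set $B$ with $2\le|B|\le m$, the other graph is trivial.*
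- *(c) If $m\ge4$, then (b) holds for all $2\le|B|\le n-2$.*

*Proof.* If $\{B\}$ is an orbit of one group on $j$-sets with $j\le m$, then (4) forces the other group to be transitive on $j$-sets. This gives (a) and (b).

For (c), let $\Pi_0$ preserve $B$, and let $f(\sigma)$ count the edges of $\mathcal G_1$ inside $\sigma B$. Both $f$ and $f^2$ are sums of indicators $\mathbf 1\{\sigma^{-1}W\subseteq B\}$ with $|W|\le4$. So $f(\tau)$ has the same variance as $f(\sigma)$ for uniform $\sigma\in S_n$. But $f(\tau)$ is constant. Hence all $|B|$-sets span equally many edges of $\mathcal G_1$, and $\mathcal G_1$ is trivial. ∎

**Lemma 4.** *Let $p$ be a prime with $n/2<p\le n-2$. If $\operatorname{Aut}(\mathcal G)$ has order divisible by $p$ and has an orbit $\Omega$ with $|\Omega|\ge n-1$, then $\mathcal G$ is trivial or of star type.*

*Proof.* The group contains a $p$-cycle, whose support $K$ lies in $\Omega$. The graph $\mathcal G[\Omega]$ is vertex-transitive. Passing to the complement if necessary, assume that its degree is less than $|\Omega|/2<p$.

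A vertex of $\Omega\setminus K$ with one neighbor in $K$ would have $p$ of them. So $K$ is a union of components of $\mathcal G[\Omega]$, and these have size $1$ or $p$. All components have the same size, and $p\nmid|\Omega|$. Hence $\mathcal G[\Omega]$ is empty. A vertex outside $\Omega$ is adjacent to all of $\Omega$ or to none of it. ∎

Case (ii) of Theorem 2 needs one more lemma, proved in Appendix C. Let $v_\ell$ denote the $\ell$-adic valuation. Let $\gamma_j(\Gamma)$ be the greatest common divisor of the orbit lengths of a group $\Gamma$ on $j$-sets.

**Lemma 5.** *There is an absolute constant $C$ such that the following holds for every sufficiently large $r$ and all $n\ge n_0(r)$. Let $\mathcal G$ be neither trivial nor of star type, and suppose $\Gamma=\operatorname{Aut}(\mathcal G)$ has an orbit of size at least $n-1$. Then there are integers $h\ge2$ and $1\le M\le n^{Cr^{2/3}}$ such that*
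$$v_\ell(\gamma_{j+1}(\Gamma))\le v_\ell(M)$$
*whenever $2\le j<r$, $h\nmid n-j$, and $\ell>r$ is a prime dividing $n-j$.*

### A.3 Proof of Theorem 2

A trivial graph has group $S_n$, and a graph of star type has a point stabilizer as its group. The product of a point stabilizer and a transitive group is $S_n$, so (c) implies (b). If (b) holds, then $\tau$ is uniform on $S_n$, which gives (a). These two implications are already in [9].

Now assume (a), so the groups are independent on $\mathbb I_{k,c}$. By Lemmas 2 and 3(a), it suffices to show that one graph is trivial or of star type. Suppose that neither is.

**Case (i).** Let $\mathcal E_i$ be the edge set of $\mathcal G_i$, and put $F(\sigma)=|\sigma\mathcal E_0\cap\mathcal E_1|$. Then
$$F(\sigma)^2=F(\sigma)+2\sum_{\{e,e'\}\subseteq\mathcal E_0}\mathbf 1\{\sigma e,\sigma e'\in\mathcal E_1\},$$
where the sum is over unordered pairs of distinct edges.

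An edge is encoded by an element of $\mathbb I_{2,0}$. Two adjacent edges are encoded by an element of $\mathbb I_{2,1}$, which marks the two ends and the center. Two disjoint edges are encoded by an element of $\mathbb I_{2,2}$. Each term of $F$ or $F^2$ depends only on the image of one such element under $\sigma$.

By Lemma 2, $F(\tau)$ therefore has the same variance as $F(\sigma)$ for uniform $\sigma$. Since $F(\tau)=|\mathcal E_0\cap\mathcal E_1|$ always, $F$ is constant on $S_n$.

Let $a_i$ be the adjacency function of $\mathcal G_i$. For distinct vertices, put
$$\delta_i(u,u',v,v')=a_i(u,v)-a_i(u,v')-a_i(u',v)+a_i(u',v').$$
Sum $\operatorname{sgn}(g)F(\sigma g)$ over the four elements $g$ of the group generated by $(u\,u')$ and $(v\,v')$. Only pairs meeting both $\{u,u'\}$ and $\{v,v'\}$ survive, and we get
$$\delta_0(u,u',v,v')\,\delta_1(\sigma u,\sigma u',\sigma v,\sigma v')=0.$$
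As $\sigma$ is arbitrary, some $\delta_i$ vanishes identically.

The graph $\mathcal G_i$ is nontrivial, so there are distinct $u,u',v$ with $a_i(u,v)=1$ and $a_i(u',v)=0$. Since $\delta_i=0$, the vertex $u$ is adjacent to all of $W=V\setminus\{u,u'\}$ and $u'$ to none of it. For distinct $w,w'\in W$, the equation $\delta_i(u',w,u,w')=0$ gives $a_i(w,w')=1-a_i(u,u')$. So $\mathcal G_i$ is of star type, a contradiction.

**Case (iii).** Put $j=n-p+1\le\lambda_2\le n/2$. Then $p>n/2$ and $p\mid\binom nj$. By Lemma 2 and (4), one group has order divisible by $p$, so it contains a $p$-cycle. Let $\Omega$ be the orbit containing the support of this cycle. Then $|V\setminus\Omega|\le n-p<\lambda_2$, so Lemma 3(b) gives $|V\setminus\Omega|\le1$. This contradicts Lemma 4.

**Case (ii).** Fix a large integer $r$, and suppose $\lambda_2\ge r$ and $n\geq n_0(r)$. By Lemma 3(c), each group has an orbit of size at least $n-1$. Let $(h_0,M_0)$ and $(h_1,M_1)$ be given by Lemma 5, and put
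$$\mathcal J=\{j:\ 2\le j<r,\ h_0\nmid n-j,\ h_1\nmid n-j\}.$$

If $h_0,h_1\ge3$, each excludes at most a third of the indices, up to rounding. If $h_0=2$, then $h_1$ excludes at most a third of the indices with $n-j$ odd, up to rounding, and symmetrically. Hence $|\mathcal J|\ge r/3-O(1)\ge r/4$.

By Lemma 2 and (4), $\binom n{j+1}$ divides $\gamma_{j+1}(\Pi_0)\gamma_{j+1}(\Pi_1)$ for $j<r$. So if $j\in\mathcal J$ and $\ell>r$ is a prime dividing $n-j$, then
$$v_\ell(n-j)=v_\ell\binom{n}{j+1}\le v_\ell(M_0M_1).$$
Each such $\ell$ divides at most one of the numbers $n-j$. Thus the primes above $r$ contribute at most $M_0M_1$ to $\prod_{j\in\mathcal J}(n-j)$.

This product divides $r!\binom nr$, and every prime power dividing $\binom nr$ is at most $n$ [6]. The primes up to $r$ therefore contribute at most $r!\,n^{\nu(r)}$, where $\nu(r)$ is their number. We obtain
$$(n-r)^{r/4}\le r!\;n^{\nu(r)+2Cr^{2/3}}.$$

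Choose $r$ so large that $\nu(r)+2Cr^{2/3}<r/5$. The inequality then fails for all $n\ge n_1$, for some absolute $n_1\ge n_0(r)$. Since $n\ge2\lambda_2$, we may take $k_0=\max(r,n_1)$. ∎

### A.4 Proof of Theorem 3

Since $\Delta\ge2$, we have $p>2(n-p)$. In particular, $p<n<2p$ and $n-p+1<p$.

(a) Consider the polynomial
$$D(\beta)=\prod_{A\subsetneq V}\bigl(n-|A|+\beta\operatorname{cut}(A)\bigr)\in\mathbb Z[\beta].$$
If $|A|\ne n-p$, the constant term of the corresponding factor is not divisible by $p$. If $|A|=n-p$, then $1\le\operatorname{cut}(A)\le(n-p)\Delta<p$. So every factor, and hence $D$, is nonzero in $\mathbb F_p[\beta]$.

By (1), $D\mu(A)\in\mathbb Z[\beta]$ for every $A$. Fix a $\Pi_1$-orbit $O\subseteq\mathbb I_{k,c}$. By (2),
$$R=\binom{n+1}{c}\,D\,\mathbb P(O)\in\mathbb Z[\beta].$$
If the test is valid for infinitely many $\beta$, Lemma 1 gives the polynomial identity
$$|\mathbb I_{k,c}|\,R=|O|\binom{n+1}{c}D.$$

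The prime $p$ divides $\binom nk$, and hence the left side. By Lucas's theorem, $\binom{n+1}{c}\equiv\binom{n-p+1}{c}\not\equiv0\pmod p$. Therefore $p$ divides $|O|$, which divides $|\Pi_1|$. This is a contradiction.

(b) If $p\nmid|\Pi_1|$, apply (a) with $k=n-p+1$. Otherwise $\Pi_1$ contains a $p$-cycle. Let $B$ be the complement of the orbit containing its support, and put $b=|B|$. By Lemma 4, $2\le b\le n-p$.

Suppose the test is valid for infinitely many $\beta$ at $k=b$, and likewise at $k=2$. The set $B$ is $\Pi_1$-invariant and the probabilities are rational functions of $\beta$. So for all $\beta$,
$$\mu(B)=\binom nb^{-1},\qquad \sum_{A\subseteq B,\ |A|=2}\mu(A)=\frac{b(b-1)}{n(n-1)}.$$

Let $\beta\to\infty$. As $\mathcal G_0$ is connected, in the limit every vertex after the first is infected by a neighbor. The first identity then shows that $\mathcal G_0[B]$ is connected. The second gives
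$$\frac{b(b-1)}{n(n-1)}=\frac1n\sum_{u\in B}\frac{d(u,B)}{d(u,V)}\ge\frac b{n\Delta}.$$
Thus $(b-1)\Delta\ge n-1$, contradicting $(n-p)\Delta<p$. ∎

## B Proofs of the propositions and the corollary

We use two observations.

First, the map from $\mu$ to the law (2) is linear, commutes with $S_n$, and sends uniform laws to $\mathbb U$. By Lemma 1, the test is therefore valid if the $\Pi_1$-average of $\mu$ is uniform on $j$-sets for $k\le j\le k+c$. This holds in particular if the groups are independent on these $j$-sets.

Second, independence holds if some subgroup of $\Pi_1$ averages the indicator of every $\Pi_0$-orbit to a constant.

*Proof of Proposition 1.* Let $\mathcal G_1$ be the wheel. In both cases $\Pi_0$ is transitive, which gives independence on points. By complementation it suffices to treat $2\le j\le n/2$.

In (a), the $\Pi_0$-orbits on pairs are the edges and the non-edges. They are exchanged by the map $x\mapsto2x$, which lies in $\Pi_1$. Also $|\Pi_1\Pi_0|\le8\cdot10<120$.

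In (b), the five translates of the matching partition all pairs. So each pair is an edge of exactly one translate, and each triple contains an edge of exactly three translates. For $j=2,3$, the two $\Pi_0$-orbits consist of the $j$-sets that contain an edge and those that do not. Averaging over $\mathbb Z_5\le\Pi_1$ gives independence. Also $|\Pi_1\Pi_0|\le10\cdot48<720$. ∎

*Proof of Proposition 2.* Fix $j\le k+c$. The group $\Pi_1$ only distinguishes whether a $j$-set contains the center. It suffices to show that every vertex lies in the random $j$-set with the same probability.

Since $\mathcal G_0$ is regular, the cut of a set is determined by its size and its number of edges. In both models, $\mu(A)$ therefore depends only on the isomorphism type of $\mathcal G_0[A]$. So it suffices to show that the number of $j$-sets containing $v$ and inducing a given graph does not depend on $v$. This property is preserved by complementation, so assume that the girth exceeds $j$.

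By inclusion–exclusion, this number is a fixed linear combination of counts of homomorphisms from rooted graphs on at most $j$ vertices to $(\mathcal G_0,v)$. Only the component containing the root can depend on $v$. Its image is connected and has at most $j$ vertices, so it is a tree. These homomorphisms therefore correspond bijectively to rooted homomorphisms into the universal cover of the component of $v$. That cover is the same regular tree for every $v$. ∎

*Proof of Proposition 3.* The translates of $Q\cup\{\infty\}$ and of its complement form the Hadamard 3-design arising from Paley's construction [15]. So for $j=2,3$, every $j$-set lies inside a clique for the same number of translates of $\mathcal G_0$.

The group $\Pi_0$ is transitive on points. Its two orbits on $j$-sets consist of those inside a clique and the rest. Averaging over $\mathbb Z_q\le\Pi_1$ gives independence. Finally, $|S_n:\Pi_0|=\frac12\binom n{n/2}>2q=|\Pi_1|$, so $\Pi_1\Pi_0\ne S_n$. ∎

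*Proof of Corollary 1.* Sufficiency has been shown. For $n\ge7$, Bertrand's postulate gives a prime with $\lceil n/2\rceil<p\le n-2$, so Theorem 2(iii) applies with $k=\lfloor n/2\rfloor$.

Let $n\le6$. By Lemma 3(a), we may assume that neither graph is trivial or of star type, so $n\ge4$. By Lemma 3(b), each group has an orbit of size at least $n-1$, on which its graph is nontrivial and vertex-transitive. By (4), the two groups cannot both fix a point. Up to complementation, the nontrivial vertex-transitive graphs on at most six vertices are $2K_2$, $C_5$, $3K_2$, $2K_3$ and $C_6$.

If $n=4$, each group has an orbit of two pairs, contradicting (4).

If $n=5$, the graphs cannot both be $5$-cycles, since $10\nmid25$. So one is a $5$-cycle, and the other group is the stabilizer of a matching on four vertices. By (3), this matching contains one edge and one non-edge of the cycle. This determines pair (a) of Proposition 1.

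If $n=6$, then (4) shows that one group has order divisible by $5$, so it is the group of the wheel. The other group is transitive. By (3), each of its invariant sets of pairs contains equally many spokes, rim edges and chords.

The groups of $2K_3$ and $C_6$ preserve a partition into two triples. The six pairs inside such triples include one or three rim edges, never two. So the other graph is a perfect matching or its complement. The matching has one spoke, one rim edge and one chord, which determines pair (b). ∎

## C Proofs of supporting lemmas

Throughout, $C$ denotes an absolute constant that may change between occurrences. We take $r$ sufficiently large, put $s=\lceil r^{2/3}\rceil$, and take $n$ sufficiently large in terms of $r$.

### C.1 Primitive groups

**Lemma 6.** *If $\Gamma\le S_n$ is primitive and does not contain $A_n$, then some set $Y$ of at least $r$ points has a pointwise stabilizer of index at most $n^{Cs}$.*

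*Proof.* Suppose $X\le\Gamma$ and $Y$ is the $X$-orbit of a point $\omega$. Then $\Gamma_\omega\cap C_\Gamma(X)$ fixes $Y$ pointwise. It therefore suffices to find

$(*)$ a subgroup $X$ with an orbit of length at least $r$ and with $|\Gamma:C_\Gamma(X)|\le n^{Cs}$.

By the O'Nan–Scott theorem [4, Chapter 4], $\Gamma$ is affine, lies in a wreath product in product action, is of simple diagonal type, or is almost simple.

*Affine type.* Here $\Gamma\le\mathrm{AGL}_d(q)$ with $n=q^d$. Take $Y$ to be an affine subspace of dimension $\min(d,s)$. It has at least $r$ points, and fixing at most $s+1$ of them fixes it pointwise.

*Product action.* Here $\Gamma\le S_m\wr S_l$ acts on $[m]^l$, with $m\ge5$ and $l\ge2$. If $m\ge s$, take $Y=[s]^2\times\{1\}^{l-2}$, which has $s^2\ge r$ points. The restriction of a group element to $Y$ is determined by the image of $(1,\dots,1)$, the images of the first two coordinate positions, and two maps $[s]\to[m]$. There are at most $n\,l^2m^{2s}\le n^{s+2}$ possibilities.

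If $m<s$, then $l\ge s$ because $n$ is large. Take $Y=[2]^s\times\{1\}^{l-s}$. It is fixed pointwise once $(1,\dots,1)$ and its $s$ neighbors in $Y$ are fixed.

*Simple diagonal type.* The socle is $T^m$ with $T$ nonabelian simple, $m\geq2$ and $n=|T|^{m-1}$. Let $X$ be the product of $\min(s,m-1)$ factors. It acts semiregularly, with orbits of length at least $\min(60^s,n)\ge r$. Finite simple groups are 2-generated, so $X$ is generated by at most $2s$ elements, each lying in one factor. Each has at most $m|T|\le n^2$ conjugates. This gives $(*)$.

In the almost simple case, let $T$ be the socle. Since $n\le|T|$ is large, $T$ is alternating or of Lie type.

*Alternating socle.* Here $T=A_m$ with $m$ large and $m\le n$, and $\Gamma\le S_m$. For an $s$-set $E$ of letters, the centralizer of $\operatorname{Alt}(E)$ has index at most $m^s\le n^s$. Since $\binom s2\ge r$, we obtain $(*)$ unless all orbits of all the groups $\operatorname{Alt}(E)$ have length less than $\binom s2$.

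Suppose that they do. For large $s$, a subgroup of $A_s$ of index less than $\binom s2$ contains a point stabilizer $A_{s-1}$ [4, Theorem 5.2A]. Fix a point $\omega$. Then every $s$-set $E$ has an $(s-1)$-subset $E'$ with $\operatorname{Alt}(E')\le T_\omega$.

Let $B$ be a largest set of letters with $\operatorname{Alt}(B)\le T_\omega$. If two letters lie outside $B$, let $E$ consist of these two and $s-2$ letters of $B$. Then $E'$ meets $B$ and is not contained in it. Hence $\operatorname{Alt}(B\cup E')\le T_\omega$, a contradiction. So $|B|\ge m-1$ and the action is the natural one, which was excluded.

*Socle of Lie type.* Let $T$ have untwisted rank $\rho$ over $\mathbb F_q$. We use the standard bounds on orders and minimal degrees [10, Chapter 5]:
$$|T|\le q^{C\rho^2},\qquad|\operatorname{Out}T|\le q^{C\rho},\qquad n\ge q^{\rho/C}.$$
If $\rho\le10s$, then $|\Gamma|\le n^{Cs}$, and we take $Y$ to be the whole set.

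Otherwise $T$ is classical. Its natural module has dimension at most $2\rho+1$ over a field $\mathbb F$ of order at most $q^2$. If there is an invariant form, let $\mathrm{SL}_s(\mathbb F)$ act dually on two totally singular $s$-spaces $E,E'$ with nondegenerate sum, and trivially on $(E\oplus E')^\perp$. In the linear case, let it act on an $s$-space $E$ and trivially on a complement. Let $X$ be its image in $T$.

An element of the classical group centralizes $X$ if it fixes bases of $E$ and $E'$. In the linear case, replace $E'$ by the space of functionals vanishing on the complement. Hence
$$|\Gamma:C_\Gamma(X)|\le|\operatorname{Out}T|\cdot|\mathbb F|^{2s(2\rho+1)}\le n^{Cs}.$$

The group $X$ is quasisimple and acts nontrivially. A nontrivial orbit of length $y$ therefore satisfies $y!\ge|\mathrm{PSL}_s(\mathbb F)|\ge2^{s(s-1)/2}$. Since $s^2\ge r^{4/3}$, this forces $y\ge r$ for large $r$. So $(*)$ holds. ∎

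### C.2 Proof of Lemma 5

Let $\Omega$ be the large orbit, and put $N=|\Omega|\in\{n-1,n\}$. The group $\Gamma$ acts faithfully on $\Omega$. It does not contain $\operatorname{Alt}(\Omega)$, since otherwise $\mathcal G$ would be trivial or of star type.

Given $2\le j<r$, put $t=j-(n-N)$. Then $1\le t<r$ and $N-t=n-j$. Adding a fixed point to a set does not change its orbit length. So $\gamma:=\gamma_{j+1}(\Gamma)$ divides the size of every $\Gamma$-invariant family of $(t+1)$-subsets of $\Omega$.

If $\Gamma$ is primitive on $\Omega$, let $M$ be the index given by Lemma 6, and take $h=2$. The orbit length of any $(t+1)$-subset of $Y$ divides $M$, so $\gamma\mid M$.

Otherwise $\Gamma$ preserves a partition of $\Omega$ into $b$ blocks of size $a$, with $a,b\ge2$. Consider the $(t+1)$-sets whose nonempty intersections with the blocks have sizes $x_1,\dots,x_u$, in some order. They form an invariant family of size
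$$\frac{b(b-1)\cdots(b-u+1)}{z}\prod_{w=1}^u\binom a{x_w},\qquad\text{where } z\mid u!. \tag{5}$$

Let $\ell>r$ be a prime dividing both $n-j$ and $\gamma$. Then $\ell\nmid z$. Let $i,i'\in[0,\ell)$ be the residues of $a,b$ modulo $\ell$. Since $ii'\equiv N\equiv t\pmod\ell$, both residues are positive.

If $ii'>t$, we can choose a pattern with $u\le i'$ and all $x_w\le i$. Then (5) is prime to $\ell$, a contradiction. Hence $ii'=t$.

If $a>i$, the pattern $(i+1,i,\dots,i)$ with $i'$ parts is available. If $b>i'$, the pattern $(i,\dots,i,1)$ with $i'+1$ parts is available. Evaluating (5) for these patterns gives
$$v_\ell(\gamma)\le v_\ell(a-i)\ \text{ if } a>i,\qquad v_\ell(\gamma)\le v_\ell(b-i')\ \text{ if } b>i'. \tag{6}$$

Suppose first that $a,b\ge\sqrt r$. Take $h=2$ and
$$M=\prod_{1\le w<\sqrt r}(a-w)(b-w)\le n^{\sqrt r}.$$
Since $\min(i,i')<\sqrt r$, one of the bounds in (6) gives $v_\ell(\gamma)\le v_\ell(M)$.

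Suppose instead that $h:=\min(a,b)<\sqrt r$. Then $h<\ell$, so $h$ equals $i$ or $i'$. Hence $h$ divides $t$, and so it divides $N-t=n-j$. When $h\nmid n-j$, no prime $\ell>r$ can therefore divide both $n-j$ and $\gamma$, and we may take $M=1$. ∎
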